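\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\PEqn}{PEqn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\AIP}{\mathrm{AIP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the dichotomy for promise equations\\
over monoids and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Larrauri and \v{Z}ivn\'y's classification of promise
systems of equations over finite monoids and groups. All hard cases follow from
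one explicit reduction from $3$-colouring, whose analysis needs only idempotent
powers and counting.
\end{abstract}

\section{Introduction}

Every constraint satisfaction problem (CSP) with a fixed finite template is
either solvable in polynomial time or NP-hard, by the theorem of
Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. For systems of equations the boundary
was located much earlier. Over a finite group the tractable cases are the Abelian
ones~\cite{GR}, and over a finite monoid they are the Abelian ones that are
unions of subgroups~\cite{KTT}.

In a \emph{promise} CSP~\cite{AGH,BG,BBKO}, an instance is known to be
satisfiable in one structure and has to be solved in another. No general
dichotomy is known here, but Larrauri and \v{Z}ivn\'y~\cite{LZ} obtained one for
equations that are known to be solvable over a finite monoid $M_1$ and have to be
solved over a finite monoid $M_2$. Their problem is tractable if some
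homomorphism $M_1\to M_2$ respects the constants and has an image that is an
Abelian union of subgroups, and it is NP-hard otherwise. In this paper we give a
simpler proof of that theorem.

\paragraph*{Contributions}
The theorem and the two lemmas behind our proof are stated in
Section~\ref{sec:results}.

The hardness proof in~\cite{LZ} treats the two ways in which a homomorphism can
fail separately. Non-Abelian images are handled through submonoids attached to
the coordinates of a polymorphism. Elements outside subgroups are handled through
a dichotomy for an auxiliary class of objects, the monoidal minions. The cases
are then combined by a general hardness criterion from~\cite{BBKO}, which is
derived there from the PCP theorem and parallel repetition.

We simplify both the algebra and the source of hardness. First, a single property
of maps $M_1\to M_2$, which we call \emph{tameness}, covers both kinds of
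failure. It is preserved by commuting products, and it holds for every factor
that is repeated often enough (Lemma~\ref{lem:tame}). This replaces the monoidal
minions and the case distinction. It also shows, from one polymorphism of a fixed
arity, that the $\BLP+\AIP$ algorithm solves no further cases.

Second, the factors that are not tame yield short lists of partial colourings in
which \emph{every} member extends to every larger list. For such lists a
two-paragraph counting argument produces a global colouring
(Lemma~\ref{lem:lists}). This replaces the hardness criterion and everything
beneath it.

As a result, the only outside fact in our hardness proof is that $3$-colouring is
NP-hard~\cite{GJS}. For the assertions about $\BLP+\AIP$ and $\AIP$ we use,
as~\cite{LZ} does, the general descriptions of the power of these algorithms. No
result of~\cite{LZ} is assumed.

\paragraph*{Related work}
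The theorem has been generalised by Larrauri, Mottet, and
\v{Z}ivn\'y~\cite{LMZ}, who allow extra relations and a finitely generated $M_1$,
and by Jamesson~\cite{Jam}, who allows expansions of magmas with identity. Both
papers rely on the criterion from~\cite{BBKO}, and the second also uses monoidal
minions. We do not reprove these generalisations, nor the results of~\cite{LZ} on
semigroups and on monoidal minions.

Several of our ingredients have precedents. Splitting a polymorphism into
commuting unary factors, and noting that a repeated factor is Abelian, are ideas
from~\cite{LZ}; so is the polymorphism we use in the tractable case. Factors that
are repeated many times are exploited in~\cite{LMZ}. The absorption identity in
our definition of tameness appears in~\cite{Jam} as a property of the factors of
a group element.

Reducing via all vertex sets of bounded size follows Barto and Kozik~\cite{BK},
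whose Combinatorial Gap Theorem already frees many hardness proofs from the PCP
theorem. Up to the size bound, Lemma~\ref{lem:lists} is a special case of their
theorem, which only asks that \emph{some} member of a list extends. Our point is
that monoids supply the stronger hypothesis, under which the proof is nearly
immediate. Enlarging a set until a bounded quantity stops growing is a familiar
device, used for instance in correlation rounding~\cite{BRS}.

\section{Preliminaries}

\paragraph*{Algebraic structures}
All monoids are finite, and $e$ denotes the identity. Submonoids contain $e$ and
homomorphisms preserve it. A homomorphism is \emph{Abelian} if its image is
commutative. A \emph{subgroup} of a monoid is a subset that forms a group under
the monoid operation, possibly with an identity other than $e$.

Throughout, $M_1$ and $M_2$ are monoids, and we fix an integer $N\geq2$ such that
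\begin{equation}\label{eq:N}
  t^{2N}=t^N\qquad\text{for all }t\in M_2.
\end{equation}
One may take $N=(|M_2|+1)!$, since each $t$ satisfies $t^i=t^{i+d}$ for some
$1\leq i,d\leq|M_2|$. A submonoid $C$ of $M_2$ is a union of subgroups if and
only if
\begin{equation}\label{eq:union}
  t^{N+1}=t\qquad\text{for all }t\in C.
\end{equation}
Indeed, if $t$ lies in a subgroup, then the idempotent $t^N$ is the identity of
that subgroup. Conversely, if $t^{N+1}=t$, then $\{t,t^2,\dots,t^N\}$ is a cyclic
group.

\paragraph*{Promise equations}
Let $\varphi$ be a homomorphism from a submonoid $\dom(\varphi)$ of $M_1$ to
$M_2$. An instance of $\PEqn(M_1,M_2,\varphi)$ is a system of equations of the
forms $xy=z$ and $x=t$, where $x,y,z$ are variables and $t\in\dom(\varphi)$. Over
$M_2$, the constant $t$ is read as $\varphi(t)$. The \emph{decision} version asks
us to tell systems solvable over $M_1$ from systems not solvable over $M_2$. The
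\emph{search} version asks for a solution over $M_2$ of a system solvable over
$M_1$. For the problem to make sense, $\varphi$ is assumed to extend to some
homomorphism $M_1\to M_2$.

We may also use equations $x_1\cdots x_n=y_1\cdots y_m$ with $n,m\geq0$, where an
empty product is $e$. Over both monoids, such an equation is expressed with fresh
variables by $u_0=e$, $u_{i-1}x_i=u_i$, $v_0=e$, $v_{j-1}y_j=v_j$, and
$u_nu_0=v_m$. Over groups, an inverse $x^{-1}$ is expressed by a fresh variable
$y$ with $xy=e$.

\paragraph*{Polymorphisms and algorithms}
The problem $\PEqn(M_1,M_2,\varphi)$ is a promise CSP whose relations are the
graph of multiplication and the singletons of the constants. A map
$p:M_1^n\to M_2$ is a \emph{polymorphism} if it preserves these relations. As
$e\in\dom(\varphi)$, this says exactly that $p$ is a monoid homomorphism whose
\emph{diagonal} $s\mapsto p(s,\dots,s)$ extends $\varphi$.

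A map $p$ of arity $2n+1$ is \emph{$2$-block-symmetric} if its coordinates split
into blocks of sizes $n+1$ and $n$ such that permuting the arguments within a
block does not change its value. It is \emph{alternating} if the odd and the even
coordinates form such blocks and, when $n\geq1$, the value
$p(s_1,\dots,s_{2n-1},t,t)$ does not depend on $t$.

The affine integer relaxation $\AIP$, and its combination $\BLP+\AIP$ with the
basic linear programming relaxation, are polynomial-time decision algorithms. We
need only the following facts about them.

\begin{theorem}[{\cite[Theorem 5.1]{BGWZ}}]\label{thm:blpaip}
$\BLP+\AIP$ solves a promise CSP with a finite template if and only if the
template has a $2$-block-symmetric polymorphism of every odd arity.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.19]{BBKO}}]\label{thm:aip}
$\AIP$ solves a promise CSP with a finite template if and only if the template
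has an alternating polymorphism of every odd arity.
\end{theorem}

\section{Overview of Results}\label{sec:results}

\paragraph*{Promise equations over monoids and groups}
The following are the main theorem of~\cite{LZ} and its corollary.

\begin{theorem}[Main]\label{thm:main}
For finite monoids $M_1,M_2$ and $\varphi$ as above, consider the condition
\begin{itemize}
\item[$(*)$] $\varphi$ extends to an Abelian homomorphism $\psi:M_1\to M_2$ whose
image is a union of subgroups.
\end{itemize}
Then $\BLP+\AIP$ solves $\PEqn(M_1,M_2,\varphi)$ if and only if $(*)$ holds. If
$(*)$ holds, the search version is also solvable in polynomial time. If $(*)$
fails, the decision version is NP-hard.
\end{theorem}

\begin{corollary}\label{cor:groups}
Suppose that $M_1$ and $M_2$ are groups. Then $\AIP$ solves
$\PEqn(M_1,M_2,\varphi)$ if and only if $\varphi$ extends to an Abelian
homomorphism $M_1\to M_2$. If it does not, the problem is NP-hard.
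\end{corollary}

\paragraph*{Tame maps}
Our first lemma concerns arbitrary maps $M_1\to M_2$, which we multiply
pointwise. Maps $g$ and $h$ \emph{commute} if $g(s)h(t)=h(t)g(s)$ for all
$s,t\in M_1$. A finite family $(h_i)_{i\in I}$ is \emph{commuting} if $h_i$ and
$h_j$ commute whenever $i\neq j$. The product of such a family does not depend on
the order of the factors. The product of the empty family is the constant
map~$e$.

\begin{definition}
Let $\psi,h:M_1\to M_2$. We call $h$ \emph{$\psi$-tame} if $h$ commutes with
itself and $\psi h^N=\psi$, that is, $\psi(s)h(s)^N=\psi(s)$ for all $s\in M_1$.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $\psi:M_1\to M_2$ be a homomorphism.
\begin{enumerate}
\item[(a)] $\psi$ is $\psi$-tame if and only if $\psi$ is Abelian and $\im(\psi)$
is a union of subgroups.
\item[(b)] The product of a commuting family of $\psi$-tame maps is $\psi$-tame.
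\item[(c)] If a commuting family has product $\psi$, then every map that occurs
in it at least $N$ times is $\psi$-tame.
\end{enumerate}
\end{lemma}

\paragraph*{Lists of partial colourings}
Given a graph $G=(V,E)$ and a set $U\subseteq V$, let $\Omega_U$ be the set of
proper colourings $U\to\{1,2,3\}$ of the subgraph induced by $U$. The only member
of $\Omega_\emptyset$ is the empty colouring $\epsilon$. Given an integer
$K\geq1$, call $U$ \emph{small} if $|U|\leq2K+2$.

\begin{lemma}\label{lem:lists}
Suppose that each small set $U$ has a list $L_U\subseteq\Omega_U$ such that
\begin{enumerate}
\item[(i)] $1\leq|L_U|\leq K$, and
\item[(ii)] for all small $U\subseteq W$, every member of $L_U$ has an extension
in $L_W$.
\end{enumerate}
Then $G$ is $3$-colourable.
\end{lemma}

\section{Tame Maps and Lists: Proofs of Lemma~\ref{lem:tame} and
Lemma~\ref{lem:lists}}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
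(a) The map $\psi$ commutes with itself exactly when it is Abelian, and
$\psi\psi^N=\psi$ is condition~\eqref{eq:union} for $C=\im(\psi)$.

(b) Let $h=\prod_ih_i$. The family is commuting and each $h_i$ commutes with
itself, so all the elements $h_i(s)$ commute with one another. Hence $h$ commutes
with itself and $\psi h^N=\psi\prod_ih_i^N$. The last expression equals $\psi$,
because $\psi$ absorbs the factors $h_i^N$ one at a time.

(c) Let $h$ occur at least $N$ times. As $N\geq2$, it commutes with itself.
Placing $N$ copies of $h$ last in the product gives $\psi=gh^N$ for some map $g$.
By~\eqref{eq:N}, $\psi h^N=gh^{2N}=gh^N=\psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Among the small sets $U$ with $|U|\leq2|L_U|$, of which $\emptyset$ is one,
choose one with $|L_U|$ as large as possible. Let $W$ be obtained by adding at
most two vertices to $U$. Since $|U|\leq2K$, the set $W$ is small. If
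$|L_W|>|L_U|$, then $|W|\leq2|L_U|+2\leq2|L_W|$, contrary to the choice of $U$.
So $|L_W|\leq|L_U|$. Distinct members of $L_U$ have distinct extensions, so
by~(ii) each member of $L_U$ has \emph{exactly one} extension in $L_W$.

Fix $\alpha\in L_U$, and for each such $W$ let $\alpha_W$ be its extension in
$L_W$. Colour each vertex $v$ by $c(v)=\alpha_{U\cup\{v\}}(v)$. Consider an edge
$uv$ and put $W=U\cup\{u,v\}$. By~(ii), $\alpha_{U\cup\{v\}}$ has an extension in
$L_W$. That extension also extends $\alpha$, so it is $\alpha_W$. Thus
$c(v)=\alpha_W(v)$, and likewise $c(u)=\alpha_W(u)$. As $\alpha_W$ is proper,
$c(u)\neq c(v)$.
\end{proof}

\section{Equations over Monoids and Groups: Proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:groups}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Solvability by $\BLP+\AIP$.}\quad
Suppose that $\psi$ witnesses $(*)$. For $n\geq0$ define
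\begin{equation}\label{eq:pol}
  p(s_1,\dots,s_{2n+1})=\prod_{i\text{ odd}}\psi(s_i)
  \prod_{i\text{ even}}\psi(s_i)^{N-1}.
\end{equation}
Since $\psi$ is Abelian, $p$ is a $2$-block-symmetric homomorphism. Its diagonal
is $\psi^{nN+1}$, which equals $\psi$ by~\eqref{eq:union}. So $p$ is a
polymorphism, and $\BLP+\AIP$ solves the problem by Theorem~\ref{thm:blpaip}.

Conversely, suppose that $\BLP+\AIP$ solves the problem. By
Theorem~\ref{thm:blpaip} there is a $2$-block-symmetric polymorphism $p$ of arity
$2N+1$. Its diagonal $\psi$ is a homomorphism extending $\varphi$. Put
$h_i(s)=p(e,\dots,e,s,e,\dots,e)$, with $s$ in position $i$. Since $p$ is a
homomorphism, $(h_i)_i$ is a commuting family with product $\psi$. Coordinates in
the same block give the same map, so each $h_i$ occurs at least $N$ times. Parts
(c), (b), and (a) of Lemma~\ref{lem:tame}, in this order, show that every $h_i$
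is $\psi$-tame, that $\psi$ is $\psi$-tame, and that $\psi$ witnesses $(*)$.

\medskip\noindent\textbf{Finding a solution.}\quad
Let $\psi$ witness $(*)$ and put $C=\im(\psi)$. Then $\PEqn(C,C,\id_C)$ satisfies
$(*)$ as well, so solvability over $C$, with all constants allowed, can be
decided in polynomial time. Applying $\psi$ turns a solution over $M_1$ into one
over $C\subseteq M_2$. We can therefore find a solution over $C$ by fixing the
variables one by one, each to a value that keeps the system solvable.

\medskip\noindent\textbf{NP-hardness.}\quad
Suppose that $(*)$ fails. We reduce from $3$-colouring, using
Lemma~\ref{lem:lists} with the constant $K=N|M_2|^{|M_1|}$. Given a graph
$G=(V,E)$, take a variable $x_{\alpha,s}$ for every $s\in M_1$ and every
$\alpha\in\Omega_U$ with $U$ small. For all $s,t\in M_1$, all $r\in\dom(\varphi)$,
and all small $U\subseteq W$, impose the equations
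\begin{align}
  x_{\epsilon,s}\,x_{\epsilon,t}&=x_{\epsilon,st},\qquad x_{\epsilon,r}=r,
    \tag{E1}\label{E1}\\
  x_{\alpha,s}\,x_{\beta,t}&=x_{\beta,t}\,x_{\alpha,s}
    &&\text{for distinct }\alpha,\beta\in\Omega_U,\tag{E2}\label{E2}\\
  x_{\alpha,s}&=\prod_{\beta\in\Omega_W:\ \beta|_U=\alpha}x_{\beta,s}
    &&\text{for }\alpha\in\Omega_U,\tag{E3}\label{E3}
\end{align}
where the factors in~\eqref{E3} are written in any order. There are at most
$(|V|+1)^{2K+2}$ small sets, each with at most $3^{2K+2}$ colourings, so the
system can be built in polynomial time.

\smallskip
\emph{If $G$ has a proper $3$-colouring $c$, then the system is solvable over
$M_1$.} Set $x_{\alpha,s}=s$ if $\alpha$ is a restriction of $c$, and
$x_{\alpha,s}=e$ otherwise. Then~\eqref{E1} holds because $\epsilon$ is a
restriction of $c$. In~\eqref{E2}, at most one of $\alpha,\beta$ is a restriction
of $c$, so one of the two variables has value $e$. In~\eqref{E3}, exactly one
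$\beta$ in the product is a restriction of $c$ if $\alpha$ is one, and none is
otherwise. The two sides are $s$ in the first case and $e$ in the second.

\smallskip
\emph{If the system is solvable over $M_2$, then $G$ is $3$-colourable.} Fix a
solution, let $h_\alpha(s)$ be the value of $x_{\alpha,s}$, and put
$\psi=h_\epsilon$. By~\eqref{E1}, $\psi$ is a homomorphism extending $\varphi$.
By~\eqref{E2}, each family $(h_\alpha)_{\alpha\in\Omega_U}$ is commuting. For
small $U$ define
\[
  L_U=\{\alpha\in\Omega_U\mid h_\alpha\text{ is not $\psi$-tame}\}.
\]
We check the hypotheses of Lemma~\ref{lem:lists}.
\begin{itemize}
\item Let $U\subseteq W$ be small and $\alpha\in L_U$. By~\eqref{E3}, $h_\alpha$
is the product of the maps $h_\beta$ with $\beta\in\Omega_W$ extending $\alpha$.
By Lemma~\ref{lem:tame}(b), one of them is not $\psi$-tame. So $\alpha$ has an
extension in $L_W$.
\item Since $(*)$ fails, Lemma~\ref{lem:tame}(a) gives $\epsilon\in L_\emptyset$.
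By the previous item, every list is non-empty.
\item By~\eqref{E3} for the pair $\emptyset\subseteq U$, the family
$(h_\alpha)_{\alpha\in\Omega_U}$ has product $\psi$. By Lemma~\ref{lem:tame}(c),
a map that is not $\psi$-tame occurs in it fewer than $N$ times. There are only
$|M_2|^{|M_1|}$ maps $M_1\to M_2$, so $|L_U|\leq K$.
\end{itemize}
Hence $G$ is $3$-colourable, and the reduction is correct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
A homomorphic image of a group is a group, so $(*)$ now just says that $\varphi$
has an Abelian extension. If it has none, the problem is NP-hard by
Theorem~\ref{thm:main}. If it has one, the polymorphisms~\eqref{eq:pol} are
alternating, because $t^{N-1}=t^{-1}$ in the group $M_2$. So $\AIP$ solves the
problem by Theorem~\ref{thm:aip}. Finally, alternating maps are
$2$-block-symmetric. Hence, by Theorems~\ref{thm:aip} and~\ref{thm:blpaip},
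solvability by $\AIP$ implies solvability by $\BLP+\AIP$, which implies $(*)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:tame} also shortens the proof for a reader who prefers to quote
the criterion of~\cite{BBKO}. Suppose that $(*)$ fails. For a polymorphism $p$
with diagonal $\psi$ and unary factors $h_i$, let $\mathcal I(p)$ be the set of
coordinates $i$ for which $h_i$ is not $\psi$-tame. The three items above then
read $1\leq|\mathcal I(p)|\leq K$ and
$\mathcal I(p^{(\pi)})\subseteq\pi(\mathcal I(p))$ for every minor $p^{(\pi)}$.
Thus one selection function works for all polymorphisms at once.
\end{remark}

\end{document}
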